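# Optimal bounds for the Fargues–Fontaine cohomology of affinoid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fargues–Fontaine cohomology groups $H^i_{\mathcal{FF}}(Z)$ of a smooth quasi-compact rigid space are known to be vector bundles. We determine how large these bundles can be. Let $Z$ be a smooth affinoid cut out in a polydisc over $\mathbf C_p$ by an algebraic variety of degree $d$, of any dimension and with any reduction. We show that $H^i_{\mathcal{FF}}(Z)$ is a direct summand of the cohomology of a smooth hypersurface of degree $d$ and dimension $i$. For $i\ge1$ its rank is therefore at most $(d-1)^{i+1}$, and its Harder–Narasimhan polygon is bounded by an explicit polygon. Both bounds are attained. We also give the optimal bound, in terms of the degrees of the equations, for affinoids with arbitrary singularities. The main tool is a Lefschetz hyperplane theorem for affinoid spaces.

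## 1. Introduction

Let $C$ be a complete algebraically closed extension of $\mathbf Q_p$ with residue field $k$, and let $X$ be the Fargues–Fontaine curve of $C^\flat$. Every vector bundle on $X$ is a direct sum of stable bundles $\mathcal O(\lambda)$, $\lambda\in\mathbf Q$ [FF]. A bundle is thus determined by its Harder–Narasimhan polygon, a concave polygon joining the origin to the point (rank, degree).

Le Bras [LB] attached coherent sheaves $H^i_{\mathcal{FF}}(Z)$ on $X$ to every smooth quasi-compact separated rigid space $Z$ over $C$. His main theorem says that they are vector bundles, zero for $i>2\dim Z$, under the hypothesis

$$(*)\qquad C\text{ is the completion of an algebraic closure of }K_0=W(k)[1/p].$$

Le Bras and Vezzani [LBV] gave a second construction, which needs no hypothesis on $C$ and works in families. Bosco [Bo] treated singular spaces and proved the comparison with Hyodo–Kato cohomology. Cao [Ca] compared the two constructions, and a stack-theoretic approach is developed in [ABLRS].

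These results say little about which bundles occur. The slopes of $H^i_{\mathcal{FF}}(Z)$ lie in $[-i,0]$ (see [CN1, §5]), but finiteness is obtained from alterations, which give no control of the rank. Our aim is to prove the optimal quantitative form of Le Bras's theorem.

We measure an affinoid by its degree. The degree of a reduced closed subvariety $V\subset\mathbf A^N_C$ is the sum of the degrees of its irreducible components. A smooth affinoid $Z$ has *degree at most $d$* if $Z\simeq V\cap\mathbf D^N$ for some $N$ and some $V$ of degree at most $d$, where $\mathbf D^N$ is the closed unit polydisc. The variety $V$ may be singular outside $\mathbf D^N$. By Elkik's algebraization theorem [El, Th. 7], every smooth affinoid has finite degree.

For vector bundles on $X$, write $\mathcal F\preceq\mathcal G$ if $\mathcal F$ is a direct summand of a bundle which has the same rank and degree as $\mathcal G$ and whose polygon lies on or below that of $\mathcal G$. This relation is compatible with direct sums. For a given $\mathcal G$, only finitely many isomorphism classes of $\mathcal F$ satisfy it. Set $\mathcal H^0_d=\mathcal O^{\oplus d}$ and, for $i\geq1$,

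$$\mathcal H^i_d=\bigoplus_{1\le a_0,\dots,a_i\le d-1}\mathcal O\Big(-\Big\lfloor \frac{a_0+\dots+a_i}{d}\Big\rfloor\Big).\tag{1}$$

Our main result is the following.

> **Theorem A** (Theorem 5.6). *Assume $(*)$. Let $Z$ be a smooth affinoid of degree at most $d$, and let $i\ge0$. Then $H^i_{\mathcal{FF}}(Z)$ is isomorphic to a direct summand of $H^i_{\mathcal{FF}}(S)$ for a smooth hypersurface $S\subset\mathbf A^{i+1}$ of degree $d$, and*
> $$H^i_{\mathcal{FF}}(Z)\preceq\mathcal H^i_d .$$
> *In every dimension $n\geq i$ there is such a $Z$ with $H^i_{\mathcal{FF}}(Z)\simeq\mathcal H^i_d$.*

In particular, for $i\ge1$ the rank of $H^i_{\mathcal{FF}}(Z)$ is at most $(d-1)^{i+1}$. Its slopes lie between $-\lfloor (i+1)(d-1)/d\rfloor$ and $-\lfloor (i+1)/d\rfloor$. These bounds do not depend on $p$, on $N$, or on the dimension of $Z$.

If one fixes the degrees of the equations instead, smoothness can be dropped. For $\mathbf d=(d_1,\dots,d_r)$, let $\mathcal H^i_{\mathbf d}=\bigoplus_j\mathcal O(-j)^{\oplus m_j}$. Here $m_j=\dim\operatorname{gr}^j_F H^i_{\rm dR}(S)$ for a general affine complete intersection $S$ of dimension $i$ and multidegree $\mathbf d$.

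> **Theorem B** (Theorem 5.7). *Assume $(*)$. Let $f_1,\dots,f_r$ be arbitrary polynomials with $\deg f_j\le d_j$, and let $\varepsilon_j\in|C|$, possibly zero. Then $Z=\{x\in\mathbf D^N:|f_j(x)|\le\varepsilon_j\text{ for all }j\}$ satisfies $H^i_{\mathcal{FF}}(Z)\preceq\mathcal H^i_{\mathbf d}$. Equality occurs for every $N\ge i+r$.*

For $i=0$ this is Bézout's inequality: $Z$ has at most $d_1\cdots d_r$ connected components.

**Remark 1.1.** For $d=2$ and $i\geq1$, Theorem A says that $H^i_{\mathcal{FF}}(Z)$ is $0$ or $\mathcal O(-\lceil i/2\rceil)$. For $d=3$ it gives $H^2_{\mathcal{FF}}(Z)\preceq\mathcal O(-1)^{\oplus7}\oplus\mathcal O(-2)$.

**Remark 1.2.** Using a cover, one obtains a bound for every smooth quasi-compact separated space (Corollary 5.8). The rank bounds hold without $(*)$, for the bundles of [LBV] and for overconvergent de Rham cohomology (Section 6). We prove the statements on slopes only under $(*)$.

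**Remark 1.3.** For singular affinoids of degree at most $d$, we show that only finitely many bundles occur in each cohomological degree (Corollary 5.9). We do not know whether $\mathcal H^i_d$ is still the bound.

The closest earlier results we know concern algebraic varieties. Zak [Za] bounds the Betti numbers of smooth complex projective varieties in terms of degree and dimension. Katz [Kat] and Wan–Zhang [WZ] bound $\ell$-adic Betti numbers in terms of equations. Maxim and Messina [MM] bound Hodge numbers of affine hypersurfaces, refining the bound $(d-1)^{n+1}$ on the top Betti number. For Berkovich spaces, Basu and Patel [BP] bound topological Betti numbers in terms of the number of defining conditions.

The outline of our proof is that of [WZ]: cut by hyperplanes until $i$ is the top degree, then compare with a general complete intersection. For affinoids both steps need different arguments. The first rests on the following statement.

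> **Theorem C** (Theorem 4.3). *Let $Z=V\cap\mathbf D^N$ be smooth of pure dimension $n$. If the reduction of a hyperplane $H$ is general, then $Z\cap H$ is smooth, and restriction to $Z\cap H$ is injective on overconvergent de Rham cohomology in degrees $<n$.*

As in complex geometry [GM, Part II], we first prove this for a tube around $H$, by a Hartogs argument. Because of wild ramification, the tube need not have the cohomology of the hyperplane section, even when $H$ is generic (Remark 3.3). Restriction from the tube to the section is nevertheless injective, by a theorem of Robba [Ro] on differential equations over Dwork's generic disc.

The second step uses Runge approximation of top-degree forms. To pass from equations to the degree, we project onto a hypersurface and control its singular locus with a Bernstein–Sato equation. The known finiteness and comparison theorems are used throughout as inputs.

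*Plan.* Section 2 collects what we need about overconvergent cohomology. Section 3 concerns generic discs, and Section 4 proves the Lefschetz theorem. The bounds are established in Section 5. Section 6 draws the consequences for Hyodo–Kato, étale and de Rham cohomology.

*Conventions.* Rigid spaces are separated. Topological terms such as compact, interior and neighbourhood refer to Berkovich spaces, while "quasi-compact open" and "affinoid open" are meant in the rigid sense. Auxiliary radii lie in $p^{\mathbf Q}$. We write $\mathbf D^N(\rho)$ for the closed polydisc of radius $\rho$, and $V(\rho)=V\cap\mathbf D^N(\rho)$. The integers $d,d_j$ are positive. The hypothesis $(*)$ is in force only where stated.

## 2. Overconvergent cohomology of rigid spaces

For a smooth rigid space $Y$ over a complete extension of $\mathbf Q_p$, we write $H^i(Y)$ for its overconvergent de Rham cohomology [GK1], [Ve]. We use the following known facts.

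**(a)** The functor $H^i$ satisfies Mayer–Vietoris for finite covers by quasi-compact opens, and $H^i(Y)=H^i(Y\times\mathbf D^1)$. If $Y$ is quasi-compact, $H^i(Y)$ is finite-dimensional [Ve, Cor. 5.21].

**(b)** Let $Y$ be a quasi-compact open of a smooth space $M$ without boundary. Then $H^i(Y)$ is the hypercohomology of the restriction of $\Omega_M^\bullet$ to the compact set $Y$. If $Y$ is affinoid and $(Y_h)_{h\ge1}$ is a decreasing basis of affinoid neighbourhoods, it is the cohomology of $\varinjlim_h\Omega^\bullet(Y_h)$.

**(c)** Assume $(*)$. For $Y$ smooth and quasi-compact over $C$, overconvergent Hyodo–Kato cohomology $H^i_{\rm HK}(Y)$ is a finite $(\varphi,N)$-module over $K_0$. It satisfies Mayer–Vietoris, and there is a functorial isomorphism $H^i_{\rm HK}(Y)\otimes_{K_0}C\simeq H^i(Y)$ [CN2, Th. 1.3 and §1.1.2]. These constructions pass from dagger spaces to rigid spaces by [Ve, Th. 4.23]. Moreover
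$$H^i_{\mathcal{FF}}(Y)\simeq\mathcal E(H^i_{\rm HK}(Y))$$
by [Bo, Th. 1.4, Rem. 1.5] and [Ca]. Here $\mathcal E(D)$ is the bundle whose slopes are the opposites of those of the isocrystal $D$.

**(d)** Assume $(*)$, and let $S$ be a smooth variety over a finite extension of $K_0$. Then $H^i_{\rm HK}(S_C^{\rm an})\simeq D_{\rm pst}(H^i_{\text{ét}}(S_C,\mathbf Q_p))$, by Beilinson's comparison theorem [Be] and GAGA [Sh]. By weak admissibility, its Newton polygon lies on or above the Hodge polygon of $H^i_{\rm dR}(S)$, with the same endpoints.

**Definition 2.1.** Let $\le_i$ be the smallest transitive relation on smooth quasi-compact spaces over $C$ such that $Y\le_iY'$ in each of the following cases:

- some morphism $Y'\to Y$ induces an injection $H^i(Y)\to H^i(Y')$;
- some morphism $Y\to Y'$ induces a surjection $H^i(Y')\to H^i(Y)$.

**Proposition 2.2.** *Assume $(*)$. If $Y\le_iY'$, then $H^i_{\mathcal{FF}}(Y)$ is isomorphic to a direct summand of $H^i_{\mathcal{FF}}(Y')$.*

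*Proof.* By (c), $H^i_{\rm HK}(Y)$ is a subquotient of $H^i_{\rm HK}(Y')$. Isocrystals over $k$ are semisimple, so it is a direct summand as an isocrystal. Apply $\mathcal E$. ∎

This reduces our problem to statements on de Rham cohomology. We need three lemmas.

**Lemma 2.3.** *Let $Y$ be affinoid as in* (b)*, and let $e_1,\dots,e_m$ be closed forms representing a basis of $H^i(Y)$. For each $h$ there are $h'\geq h$ and $c>0$ with the following property. Every closed $\omega\in\Omega^i(Y_h)$ can be written on $Y_{h'}$ as*
$$\omega=d\eta+\sum c_je_j,\qquad \|\eta\|\le c\|\omega\|,\quad |c_j|\le c\|\omega\|.$$

*Proof.* For large $h'$, the triples $(\omega,\eta,(c_j))$ satisfying this equation on $Y_{h'}$ form a Banach space $P_{h'}$. The images of the $P_{h'}$ cover the Banach space of closed $i$-forms on $Y_h$. By Baire's theorem one image is not meagre. By Banach's theorem the corresponding map is surjective and open. ∎

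**Lemma 2.4.** *Let $Y$ be a smooth affinoid over $C$, and let $f:Y\to\mathbf A^r$ be smooth along $f^{-1}(0)$. Put $T_\varepsilon=\{|f|\le\varepsilon\}$. For all small $\varepsilon$ and every $f':Y\to\mathbf A^r$ with $\sup|f'-f|<\varepsilon$, the space $f'^{-1}(0)$ is smooth, and its inclusion in $T_\varepsilon$ induces an isomorphism on cohomology.*

*Proof.* By Mayer–Vietoris the statement is local on $Y$. Kiehl's tubular neighbourhood theorem [Ki, Th. 1.18] then gives $T_\varepsilon\simeq f^{-1}(0)\times\mathbf D^r(\varepsilon)$, with $f$ as second projection. Consider the endomorphism $(y,u)\mapsto(y,f'(y,u))$ of this product. On power-bounded functions it is congruent to the identity modulo a scalar of absolute value $<1$, so it is an automorphism. We conclude by (a). ∎

For a polynomial $g$ of Gauss norm $1$, put $U_g=\{|g|=1\}\subset\mathbf D^m$. The intersection of the $U_g$ is the Gauss point.

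**Lemma 2.5.** *Let $Y'\to Y$ be a morphism of quasi-compact spaces which are smooth over some $U_g$. After shrinking $U_g$, the dimension of $\ker(H^i(Y_u)\to H^i(Y'_u))$ is the same at every $u\in U_g(C)$ as at the Gauss point.*

*Proof.* Let $L$ be the completed residue field of the Gauss point. Compact motives over $L$ are generated by smooth projective varieties [Ay, Th. 2.5.35], so they are dualizable. We have $\operatorname{Spa}L\sim\varprojlim U_g$. By continuity [LBV, Th. 2.11], the motives of $Y$ and $Y'$, and the cone of the map between them, become dualizable over a smaller $U_g$.

The relative overconvergent de Rham cohomology of a dualizable motive is a perfect complex with locally free cohomology sheaves, and it commutes with base change [LBV, Cor. 4.37, Th. 4.46]. Since $U_g$ is connected, the terms of the long exact sequence of the cone have dimensions independent of $u$. In a bounded exact sequence, these dimensions determine the ranks of all maps. ∎

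As in [GK2], singular spaces are treated through their tubes. For a compact set $A\subset\mathbf D^N$, let $H^i(A)=\varinjlim H^i(U)$, where $U$ runs over the quasi-compact opens containing $A$. Under $(*)$, define $H^i_{\rm HK}(A)$ in the same way.

By (b), $H^i(A)$ is the hypercohomology of $\Omega^\bullet_{\mathbf A^N}|_A$. So both limits can be computed along any decreasing sequence of such $U$ with intersection $A$. When they are finite-dimensional, we put $H^i_{\mathcal{FF}}(A)=\mathcal E(H^i_{\rm HK}(A))$. Lemma 2.4, applied locally, shows that this agrees with the previous definition when $A$ is a smooth closed subspace of an affinoid open.

## 3. Differential modules and generic discs

Let $K$ be a complete extension of $C$, and let $L$ be the completion of $K(b)$ for the Gauss norm. The derivation $\partial=d/db$ of $L$ satisfies $|\partial^jc/j!|\le|c|$.

Fix $0<\sigma<1$. For an $L$-Banach space $E$, let $E\langle t/s\rangle$ be the space of series $\sum e_mt^m$ with $\|e_m\|s^m\to0$. Put
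$$E\langle t/\sigma\rangle^\dagger=\bigcup_{\sigma<s<1}E\langle t/s\rangle .$$

The next lemma and the idea of its proof are due to Robba [Ro]. We include the argument in the form we need.

**Lemma 3.1.** *Let $(E,\nabla)$ be a finite-dimensional differential module over $(L,\partial)$, and let $\nabla$ act on series coefficientwise. Then $\nabla+\partial_t$ is surjective on $E\langle t/\sigma\rangle^\dagger$.*

*Proof.* The assertion is stable under extensions, so we may assume that $E$ is a simple module over $\mathcal D=L[\partial]$. Let $e$ be a generator. Its annihilator $J$ is a maximal left ideal. Fix $s\in(\sigma,1)$. We show that $E\langle t/s\rangle$ lies in the image.

Give $\mathcal D$ the norm $\|\sum c_j\partial^j/j!\|=\max|c_j|s^{-j}$. By Leibniz's rule this norm is submultiplicative, and the anti-involution $Q\mapsto Q^*$, defined by $c^*=c$ and $\partial^*=-\partial$, is isometric. Let $\mathcal D$ act on $L\langle t/s\rangle$, with $\partial$ acting as $\partial+\partial_t$. The operator norm of $Q$ is then at most $\|Q\|$. The closure of $J$ is a left ideal, so $J$ is dense or closed.

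Suppose that $J$ is dense, and choose $P\in J$ with $\|P-1\|<1$. Then $P^*$ is invertible on $L\langle t/s\rangle$. Modulo the image of $\nabla+\partial_t$, we have $Qe\otimes g\equiv e\otimes Q^*g$ for all $Q\in\mathcal D$. Every element of $E\langle t/s\rangle$ is therefore congruent to one of the form $e\otimes P^*g$, and $e\otimes P^*g\equiv Pe\otimes g=0$.

Suppose that $J$ is closed. The quotient norm on $E=\mathcal D/J$ is an $L$-vector space norm, and $\|\nabla^jv/j!\|\le s^{-j}\|v\|$. Given $g=\sum g_mt^m\in E\langle t/s\rangle$, put
$$y=\sum_{m,j\ge0}(-1)^j\,\frac{m!\,j!}{(m+j+1)!}\,\frac{\nabla^jg_m}{j!}\;t^{m+j+1}.$$
The factor $m!\,j!/(m+j+1)!$ equals $\int_0^1x^m(1-x)^jdx$. It is thus an integral combination of $1,\frac12,\dots,\frac1{m+j+1}$, and its $p$-adic absolute value is at most $m+j+1$. Hence $y\in E\langle t/s'\rangle$ for every $s'<s$. The sum $(\nabla+\partial_t)y$ telescopes to $g$. ∎

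**Proposition 3.2.** *Let $Y$ be an affinoid open in a smooth space $M$ without boundary over $K$, and let $f\in\mathcal O(M)$. Put*
$$Y^\sigma=Y_L\cap\{|f-b|\le\sigma\},\qquad Y^0=Y_L\cap\{f=b\}.$$
*Then $f$ is smooth along $Y^\sigma$, and $H^i(Y^\sigma)\to H^i(Y^0)$ is injective for all $i$.*

*Proof.* Let $(Y_h)$ be as in (b), and put $A_h=\mathcal O(Y_h)$. As the characteristic is zero, $f$ takes finitely many values on its critical locus in $Y_1$. This locus is defined by the ideal of all $\xi(f)$, for $\xi$ a vector field on $Y_1$. So there are a vector field $\xi$ and a nonzero $q\in K[T]$ with $\xi(f)=q(f)$.

For $s\in(\sigma,1)$, set
$$B_h=(A_h\widehat\otimes_KL)/(f-b),\qquad R_{h,s}=(A_h\widehat\otimes_KL\langle t/s\rangle)/(f-b-t).$$
These are the rings of functions on bases of neighbourhoods of $Y^0$ and $Y^\sigma$.

The substitution $b\mapsto b+t$, $t\mapsto t$ defines a $K$-algebra endomorphism $\tau$ of $L\langle t/s\rangle$ with $\|\tau-1\|\le s$. Thus $\tau$ is an isometric automorphism, and $\tau^{-1}\partial_t\tau=\partial+\partial_t$. In particular, $q(f)$ is invertible in $B_h$ and in $R_{h,s}$. This proves the smoothness assertion.

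The map $1\otimes\tau$ sends $f-b$ to $f-b-t$. It gives an isomorphism $B_h\langle t/s\rangle\simeq R_{h,s}$ which is semilinear over $L\langle t/s\rangle$. It therefore identifies the de Rham complex of $R_{h,s}$ relative to $L\langle t/s\rangle$ with $\Omega^\bullet_{B_h/L}\langle t/s\rangle$, where the differential acts coefficientwise.

Put $E^i=H^i(Y^0)$, a finite-dimensional $L$-vector space. Applying Lemma 2.3 to each coefficient, we obtain
$$H^i\Big(\varinjlim_{h,s}\Omega^\bullet_{B_h/L}\langle t/s\rangle\Big)=E^i\langle t/\sigma\rangle^\dagger .$$

The Gauss–Manin connection on this group is the Lie derivative along the derivation $q(f)^{-1}\xi+\partial_t$ of $R_{h,s}$. Under $1\otimes\tau$, that derivation becomes $\theta+\partial_t$, where $\theta=q(f)^{-1}\xi+\partial$. Now $\theta$ is a derivation of $B_h$ extending $\partial$, so its Lie derivative defines a connection $\nabla$ on $E^i$. The Gauss–Manin connection is thus $\nabla+\partial_t$.

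The short exact sequence relating absolute and relative forms gives an exact sequence
$$E^{i-1}\langle t/\sigma\rangle^\dagger\xrightarrow{\nabla+\partial_t}E^{i-1}\langle t/\sigma\rangle^\dagger\to H^i(Y^\sigma)\to E^{i}\langle t/\sigma\rangle^\dagger\xrightarrow{\nabla+\partial_t}E^{i}\langle t/\sigma\rangle^\dagger .$$
By Lemma 3.1, $H^i(Y^\sigma)$ is the kernel of the last map. An element $\sum e_mt^m$ of this kernel satisfies $(m+1)e_{m+1}=-\nabla e_m$. It is therefore determined by $e_0$, which is its restriction to $Y^0$. ∎

**Remark 3.3.** The map need not be surjective. For $f=x^p$ on the unit disc and $\sigma$ close to $1$, the space $Y^\sigma$ is geometrically connected, while $Y^0$ has $p$ geometric points. Embedding the disc in $\mathbf D^2$ by $(x^p,px)$ produces the same behaviour for a generic hyperplane section.

## 4. Hyperplane sections of affinoid spaces

Let $V$ be a closed analytic subspace of an open polydisc of radius $>1$ in $\mathbf A^N_C$. Assume that $Z=V(1)$ is smooth of pure dimension $n\geq1$. After shrinking the polydisc, the same holds for $V$.

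Let $L$ now be the completion of $C(a_0,\dots,a_N)$ for the Gauss norm. Put
$$\ell=a_0+a_1x_1+\dots+a_Nx_N,\qquad \|x\|=\max(1,|x_1|,\dots,|x_N|).$$
Note that $|\ell|\le\|x\|$ everywhere. For $\rho>1$ close to $1$, let $U\subset\mathbf A^N_L$ be the open polydisc of radius $\rho$. Let $\Sigma\subset U$ be the closed subset where $|\ell|=\|x\|$.

**Lemma 4.1.** *The map $H^i_{\rm dR}(V_L\cap U)\to H^i_{\rm dR}(V_L\cap(U\smallsetminus\Sigma))$ is injective for $i<n$.*

*Proof.* We first show that $H^j_\Sigma(U,\mathcal O)=0$ for $j<N$. On $M=\{0<|\ell|<\rho\}\subset\mathbf A^N_L$, use the coordinates $y_1=1/\ell$ and $y_j=x_j/\ell$ for $j\geq2$. Since $|a_1|=1$, we have
$$M=\{y\in\mathbf A^N_L:|y_1|>1/\rho\},\qquad\Sigma=\{y\in M:|y_j|\le1\text{ for all }j\}.$$
By excision, $R\Gamma_\Sigma(U,\mathcal O)=R\Gamma_\Sigma(M,\mathcal O)$.

For $J\subset\{1,\dots,N\}$, let $M_J\subset M$ be the open subset where $|y_j|>1$ for all $j\in J$. It is a product of affine lines and open annuli, hence Stein. So $R\Gamma_\Sigma(M,\mathcal O)$ is the augmented Čech complex with $\mathcal O(M_J)$ in degree $|J|$.

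Expand functions in Laurent series. In each direction $j\ge2$, the restriction maps are injective, with cokernel the series involving only negative powers of $y_j$. Taking these cokernels successively leaves a complex in degrees $N-1$ and $N$. Its differential is restriction from $|y_1|>1/\rho$ to $|y_1|>1$, which is injective. This proves the claim.

As $V$ is smooth of codimension $N-n$, each $\Omega^q_V$ has on $\mathbf D^N(\rho)$ a resolution of length $N-n$ by finite projective modules. These are direct summands of free modules. Hence $H^j_\Sigma(U,\Omega^q_{V_L})=0$ for $j<n$ and all $q$. It follows that $\mathbb H^i_\Sigma(U,\Omega^\bullet_{V_L})=0$ for $i<n$, which gives the lemma. ∎

**Proposition 4.2.** *The space $Z_L\cap\{\ell=0\}$ is smooth of pure dimension $n-1$, and $H^i(Z_L)\to H^i(Z_L\cap\{\ell=0\})$ is injective for $i<n$.*

*Proof.* For $0\le m\le N$, let $L_m\subset L$ be the completion of the field generated over $C$ by the $a_j$ with $j\neq m$. Then $L$ is the Gauss completion of $L_m(a_m)$. Smoothness follows from Proposition 3.2 over $L_0$, with $f=-\sum_{j\ge1}a_jx_j$ and $b=a_0$.

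Let $i<n$, and let $\alpha$ be in the kernel. By (b), for $\rho>1$ close to $1$ the class $\alpha$ extends to a class on $V_L(\rho)$ which vanishes on $V_L(\rho)\cap\{\ell=0\}$. Fix such a $\rho$.

*Step 1. For every $\sigma<1$, the class $\alpha$ vanishes on $T=V_L(\rho)\cap\{|\ell|\le\sigma\|x\|\}$.*

Put $x_0=1$ and
$$I_0=\Big\{(x,t_0,\dots,t_N)\in V_L(\rho)\times\mathbf D^{N+1}(\sigma):\ \sum_{j=0}^N(a_j+t_j)x_j=0\Big\}.$$
Let $I_m\subset I_0$ be defined by $t_1=\dots=t_m=0$.

For $1\le m\le N$, consider the smooth affinoid $Y$ over $L_m$ formed by the points $(x,u,t_{m+1},\dots,t_N)$ of $V(\rho)\times\mathbf D^1\times\mathbf D^{N-m}(\sigma)$ such that
$$\Big|\sum_{0\le j<m}a_jx_j+ux_m+\sum_{j>m}(a_j+t_j)x_j\Big|\le\sigma .$$
Take $f=u$ and $b=a_m$. After eliminating $t_0$, we find $Y^\sigma=I_{m-1}$ and $Y^0=I_m$. By Proposition 3.2, $H^i(I_{m-1})\to H^i(I_m)$ is injective.

Next, $I_N\simeq V_L(\rho)\cap\{|\ell|\le\sigma\}$. Proposition 3.2 over $L_0$ shows that $H^i(I_N)\to H^i(V_L(\rho)\cap\{\ell=0\})$ is injective. Hence the pullback of $\alpha$ to $I_0$ is zero.

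The projection maps $I_0$ to $T$. Over the part of $T$ where $|x_j|=\|x\|$, we can solve for $t_j$, so the projection is there a product with $\mathbf D^N(\sigma)$. These parts cover $T$. By (a), $H^i(T)\simeq H^i(I_0)$, which proves the claim.

*Step 2.* The space $V_L\cap(U\smallsetminus\Sigma)$ is the increasing union of the interiors of the compact sets
$$V_L(\rho')\cap\{|\ell|\le\sigma\|x\|\},\qquad\rho'<\rho,\ \sigma<1.$$
These sets have finite-dimensional cohomology, so the cohomology of the union is the inverse limit of theirs. By Step 1, $\alpha$ vanishes on $V_L\cap(U\smallsetminus\Sigma)$. By Lemma 4.1 it vanishes on $V_L\cap U$, and hence on $Z_L$. ∎

For $a\in\mathcal O_C^{N+1}$, let $H_a$ be defined by $a_0+\sum a_jx_j=0$.

**Theorem 4.3.** *For all $a\in\mathcal O_C^{N+1}$ whose reduction lies in a suitable dense open subset of $\mathbf A_k^{N+1}$, the space $Z\cap H_a$ is smooth of pure dimension $n-1$, and*
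$$H^i(Z)\longrightarrow H^i(Z\cap H_a)$$
*is injective for $i<n$. In particular $Z\le_iZ\cap H_a$ for $i<n$.*

*Proof.* Let $Y'\subset Z\times\mathbf D^{N+1}$ be the universal hyperplane section. The locus where $Y'\to\mathbf D^{N+1}$ is not smooth is compact. By Proposition 4.2 it does not meet the fibre over the Gauss point, so it does not meet the preimage of some $U_g$. Apply Lemma 2.5 to $Y'|_{U_g}\to Z\times U_g$, and use Proposition 4.2 at the Gauss point. ∎

## 5. Bounds for the cohomology theory $\mathcal{FF}$

We begin in the top degree, with an analogue of the classical theorem on Runge pairs.

**Proposition 5.1.** *Let $S\subset\mathbf A^N_C$ be a smooth closed subvariety of pure dimension $i$. Then $H^i_{\rm dR}(S)\to H^i(S(\rho))$ is surjective for all $\rho$, and bijective for large $\rho$. In particular $S(1)\le_iS(\rho)$ for $\rho\geq1$.*

*Proof.* Choose $\rho'>\rho$ such that the map $\Omega^i(S(\rho'))\to H^i(S(\rho))$ is surjective. This map is continuous by Lemma 2.3, and its target is finite-dimensional. Algebraic forms are dense in the source, so they surject onto the target.

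By Kiehl's comparison theorem [Ki], $H^i_{\rm dR}(S)=H^i_{\rm dR}(S^{\rm an})=\varprojlim_\rho H^i(S(\rho))$. The kernels of our maps thus form a decreasing family with zero intersection in a finite-dimensional space. So they vanish for large $\rho$. ∎

Under $(*)$, it follows that $H^i_{\rm HK}(S^{\rm an})=H^i_{\rm HK}(S(\rho))$ for large $\rho$. We write $H^i_{\mathcal{FF}}(S)$ for the corresponding bundle.

Call $S\subset\mathbf A^{i+r}$ a *transverse complete intersection* of multidegree $\mathbf d$ if it is the affine part of a smooth complete intersection $\bar S\subset\mathbf P^{i+r}$ of multidegree $\mathbf d$ which is transverse to the hyperplane at infinity. By Bertini's theorem, this is a dense Zariski open condition on $r$-tuples of polynomials of degrees at most $d_1,\dots,d_r$.

The Hodge numbers $m_j$ of $H^i_{\rm dR}(S)$ do not depend on the choice of $S$, and they define $\mathcal H^i_{\mathbf d}$. For $r=1$ one can take $S=\{x_0^d+\dots+x_i^d=1\}$, and Steenbrink's computation [St] gives formula (1).

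**Proposition 5.2.** *Let $T=\{x\in\mathbf D^N:|f_j(x)|\le\varepsilon_j,\ 1\le j\le r\}$, with $\deg f_j\le d_j$ and $\varepsilon_j\in|C^\times|$. For every $i$ there is a transverse complete intersection $S$ of dimension $i$ and multidegree $\mathbf d$ with $T\le_iS(1)$. Under $(*)$, it can be chosen over a finite extension of $K_0$.*

*Proof.* Adding unused variables, we may assume $N\ge i$. Rescaling the $f_j$, we may assume $\varepsilon_j=1$. Then $T$ is the smooth closed subspace of $\mathbf D^{N+r}$ defined by the $r$ equations $f_j(x)=y_j$.

Apply Theorem 4.3 successively $N-i$ times, with hyperplanes whose coefficients are units. Each hyperplane lets us eliminate one variable. This replaces the ambient unit polydisc by a unit polydisc of one dimension less, and does not raise the degrees of the equations. We obtain $T\le_iY$, where $Y\subset\mathbf D^{i+r}$ is smooth of pure dimension $i$ and is defined by polynomials $g_1,\dots,g_r$ with $\deg g_j\le d_j$.

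The map $g=(g_j)$ is smooth along $Y$. Choose $g'$ close to $g$ which defines a transverse complete intersection $S$. Under $(*)$, we can take its coefficients algebraic over $K_0$. By Lemma 2.4, $Y\le_i\{|g|\le\varepsilon\}\le_iS(1)$ for a suitable $\varepsilon$. ∎

The next lemma allows us to ignore the singularities created by a projection. The combination of a Bernstein–Sato equation with a $p$-adic growth estimate also appears in [ABW].

**Lemma 5.3.** *Let $V\subset\mathbf A^N_C$ be a reduced closed subvariety of pure dimension $n$ such that $Z=V(1)$ is smooth. Let $g\in\mathcal O(V)$ be a nonzerodivisor. Then $H^n(Z)\to H^n(Z\cap\{|g|\le\delta\})$ is zero for small $\delta>0$.*

*Proof.* If $n=0$, then $g$ is a unit and the target vanishes for small $\delta$. Assume $n\geq1$.

The ideal of the singular locus of $V$ generates the unit ideal of $\mathcal O(Z)$. By density of polynomials, it contains an element $u$ with $|u-1|<1$ on $Z$. The smooth affine variety $M=V\cap\{u\ne0\}$ contains $V(\rho)$ for $\rho>1$ close to $1$. As $H^n(Z)$ is finite-dimensional, it suffices to treat one form $\omega\in\Omega^n(V(\rho))$.

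By the theorems of Bernstein and Kashiwara [Kas], there is an identity
$$P(s)\,g^{s+1}=\beta(s)\,g^s.$$
Here $P(s)$ is a polynomial in $s$ whose coefficients are algebraic differential operators on $M$, and $\beta$ is monic with negative rational roots.

Differential operators act on the right on $n$-forms. For each operator $Q$ there is a bidifferential operator $G_Q$, with values in $(n-1)$-forms, such that
$$Q(v)\,\psi-v\,(\psi Q)=d\,G_Q(v,\psi).$$
For a vector field this is Cartan's formula, and the general case follows by composition. Choose $G_Q$ for the coefficients of $P(s)$, and extend linearly.

Define $\omega_0=\omega$ and
$$\omega_{m+1}=\frac{\omega_mP(m)}{\beta(m)},\qquad\eta_m=\frac{G_{P(m)}(g^{m+1},\omega_m)}{\beta(m)} .$$
Then
$$g^m\omega_m-g^{m+1}\omega_{m+1}=d\eta_m.\tag{2}$$

For a positive rational number $\gamma$, counting multiples of powers of $p$ gives
$$v_p\Big(\prod_{j=0}^m(j+\gamma)\Big)\le \frac m{p-1}+O(\log m).$$
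Thus $\prod_{j\le m}|\beta(j)|^{-1}$ grows at most exponentially in $m$. Since $|m|\le1$, the operators $P(m)$ are uniformly bounded on $V(\rho)$. Hence $\|\omega_m\|$ grows at most exponentially.

Let $e$ bound the order of $G_{P(s)}$ in its first argument. For $m\ge e$, Leibniz's rule gives $\eta_m=g^{m+1-e}\eta'_m$, where $\|\eta_m'\|$ also grows at most exponentially. So for small $\delta_1$, on $V(\rho)\cap\{|g|\le\delta_1\}$ the forms $g^m\omega_m$ tend to zero and $\sum\eta_m$ converges. By (2), $\omega=d\sum\eta_m$ there. Any $\delta<\delta_1$ has the required property. ∎

**Proposition 5.4.** *Let $Z$ be a nonempty smooth affinoid of degree at most $d$. For every $i$ there is a transverse hypersurface $S\subset\mathbf A^{i+1}$ of degree $d$ with $Z\le_iS(1)$. Under $(*)$, it can be chosen over a finite extension of $K_0$.*

*Proof.* Write $Z=V(1)$, with $\deg V\le d$.

*Step 1: reduction to pure dimension $i$.* Since $Z$ is smooth, distinct irreducible components of $V$ do not meet in $\mathbf D^N$. Multiply each component by a suitable coordinate subspace in new variables. This changes neither the degree nor the cohomology, and lets us assume that $V$ has pure dimension $n\geq i$ and that $N\geq n+1$.

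Apply Theorem 4.3 successively $n-i$ times, and keep the $i$-dimensional components of the resulting linear section. By Bézout's inequality their total degree is at most $d$. We may therefore assume that $V$ has pure dimension $i$.

*Step 2: projection.* The closure of $V$ in $\mathbf P^N_{\mathcal O_C}$ has a special fibre of dimension $i$. Choose a linear map $\pi:\mathbf A^N\to\mathbf A^{i+1}$ with coefficients in $\mathcal O_C$ such that:

1. the reductions of its $i+1$ coordinates have no common zero on the part at infinity of this special fibre;
2. $\pi$ maps $V$ finitely and birationally onto a hypersurface $V'=\{f=0\}$, where $f$ is reduced and $\deg f\le d$.

Condition 1 holds whenever the reduction of $\pi$ is general. Such maps are Zariski dense, and condition 2 holds on a dense Zariski open set, so $\pi$ exists.

If $x\in V$ and $\max|x_j|>1$, then $x$ reduces to a point at infinity, and condition 1 gives $\max|\pi_j(x)|=\max|x_j|$. Hence
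$$Z=V\cap\pi^{-1}(\mathbf D^{i+1}).\tag{3}$$

*Step 3: comparison with a tube.* Choose a polynomial $g$ on $\mathbf A^{i+1}$ which is nonzero on each component of $V'$, and such that over $\{g\ne0\}$ the variety $V'$ is smooth and $\pi:V\to V'$ is an isomorphism. Let $\delta$ be given by Lemma 5.3 for $g\circ\pi$.

Put $T=\mathbf D^{i+1}\cap\{|f|\le\varepsilon\}$. We use the subscripts $\le$, $=$, $\ge$ for the subspaces of $Z$ and $T$ where $|g|\le\delta$, $|g|=\delta$, $|g|\ge\delta$.

By (3), $\pi$ identifies $Z_\ge$ and $Z_=$ with the zero loci of $f$ in $T_\geq$ and $T_=$, and $f$ is smooth along them. By Lemma 2.4, for small $\varepsilon$ the maps $Z_\ge\to T_\ge$ and $Z_=\to T_=$ induce isomorphisms on cohomology. Mayer–Vietoris then gives isomorphisms of relative cohomology groups
$$H^i(T,T_\le)\simeq H^i(T_\ge,T_=)\simeq H^i(Z_\ge,Z_=)\simeq H^i(Z,Z_\le).$$
By the choice of $\delta$, the last group surjects onto $H^i(Z)$. So $\pi^*:H^i(T)\to H^i(Z)$ is surjective, and $Z\le_iT$. We conclude by Proposition 5.2 with $r=1$. ∎

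**Proposition 5.5.** *Assume $(*)$. Let $S$ be a transverse complete intersection of dimension $i$ and multidegree $\mathbf d$ over a finite extension of $K_0$. Then $H^i_{\mathcal{FF}}(S)$ has the same rank and degree as $\mathcal H^i_{\mathbf d}$, and its polygon lies on or below that of $\mathcal H^i_{\mathbf d}$. For some $S$ the two bundles are isomorphic.*

*Proof.* The first assertion is (d), since $\mathcal E$ changes the signs of the slopes. The second is clear for $i=0$.

For $i\geq1$, we use Illusie's theorem that a general complete intersection of any multidegree over $k$ is ordinary [Il]. We can therefore choose $\bar S$ over $W(k)$ such that $\bar S$ and its section at infinity $S_\infty$ both have smooth ordinary reduction. For the outer terms of the Gysin sequence
$$0\to H^i_{\rm prim}(\bar S)\to H^i(S)\to H^{i-1}_{\rm prim}(S_\infty)(-1)\to0$$
in $p$-adic étale cohomology, the Newton and Hodge polygons coincide. So they coincide for the middle term. ∎

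**Theorem 5.6.** *Assume $(*)$. Let $Z$ be a smooth affinoid of degree at most $d$. For every $i$, the bundle $H^i_{\mathcal{FF}}(Z)$ is isomorphic to a direct summand of $H^i_{\mathcal{FF}}(S)$ for a transverse hypersurface $S\subset\mathbf A^{i+1}$ of degree $d$, and $H^i_{\mathcal{FF}}(Z)\preceq\mathcal H^i_d$. Equality occurs in every dimension $n\ge i$.*

*Proof.* We may assume that $Z$ is nonempty. By Propositions 5.4 and 5.1, $Z\le_iS(\rho)$ for all $\rho\ge1$. The first assertions follow from Propositions 2.2 and 5.5.

For equality, take $S$ as at the end of Proposition 5.5, and take $\rho$ large. After rescaling the coordinates, $S(\rho)\times\mathbf D^{n-i}$ is cut out in the unit polydisc by a hypersurface of degree $d$. Its $i$-th cohomology bundle is $\mathcal H^i_d$. ∎

**Theorem 5.7.** *Assume $(*)$. Let $Z=\{x\in\mathbf D^N:|f_j(x)|\le\varepsilon_j,\ 1\le j\le r\}$, with $\deg f_j\le d_j$ and $\varepsilon_j\in|C|$. Then $H^i_{\mathcal{FF}}(Z)\preceq\mathcal H^i_{\mathbf d}$ for all $i$. Equality occurs for every $N\ge i+r$.*

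*Proof.* If all the $\varepsilon_j$ are positive, combine Propositions 5.2, 5.1, 2.2 and 5.5.

In general, $Z$ is the intersection of a decreasing sequence of such spaces $T_m$ with positive radii, and $H^i_{\rm HK}(Z)=\varinjlim H^i_{\rm HK}(T_m)$. The terms have bounded dimension. So the limit is finite-dimensional and is a quotient of one term, hence a direct summand of it as an isocrystal. This gives the bound. Equality is obtained as in Theorem 5.6. ∎

**Corollary 5.8.** *Assume $(*)$. Let $Z$ be a smooth quasi-compact space covered by $m$ affinoid opens. Let $d$ bound the degrees of these opens and of all their intersections. Then*
$$H^i_{\mathcal{FF}}(Z)\preceq\bigoplus_{a=0}^{i}\big(\mathcal H_d^{\,i-a}\big)^{\oplus\binom m{a+1}}.$$

*Proof.* Use the Čech spectral sequence for Hyodo–Kato cohomology, the semisimplicity of isocrystals, and Theorem 5.6. ∎

**Corollary 5.9.** *Assume $(*)$, and fix $d$ and $i$. As $V$ runs over all closed subvarieties of degree at most $d$ of all affine spaces, with arbitrary singularities, the bundles $H^i_{\mathcal{FF}}(V(1))$ fall into finitely many isomorphism classes.*

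*Proof.* An irreducible variety of dimension $n$ and degree $e\le d$ lies in an affine subspace of dimension $n+c$, with $c\le e-1$. Choose general coordinates $(x,y)\in\mathbf A^n\times\mathbf A^c$ on this subspace. For $t\in\mathbf A^c$, consider the classical Chow polynomial
$$\prod_{y'}\,t\cdot(y-y'),$$
where $y'$ runs over the fibre of the variety above $x$, with multiplicities. It is homogeneous of degree $e$ in $t$, and has degree at most $e$ in $(x,y)$. Its coefficients with respect to $t$ cut out the variety in the subspace, and there are at most $4^d$ of them.

Now $V$ has at most $d$ components. Each intersection of components is thus defined by $d4^d$ equations of degree at most $d$, together with some linear equations. Linear equations do not change $\mathcal H^i_{\mathbf d}$. Theorem 5.7 and the Mayer–Vietoris spectral sequence for the components give $H^i_{\mathcal{FF}}(V(1))\preceq\mathcal G$, for a bundle $\mathcal G$ depending only on $d$ and $i$. ∎

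**Question 5.10.** Can one take $\mathcal G=\mathcal H^i_d$? Theorem 5.6 gives this when $V(1)$ is smooth, and Theorem 5.7 gives it when $V$ is an arbitrary hypersurface. We have not been able to decide the general case.

## 6. Consequences for other cohomology theories

*Hyodo–Kato and étale cohomology.* Assume $(*)$. The relation $\le_i$ is generated by morphisms of spaces, so it respects monodromy as well as Frobenius. Propositions 5.4 and 5.1, together with (d), therefore give the following.

**Proposition 6.1.** *Let $Z$ be a smooth affinoid of degree at most $d$. Then the $(\varphi,N)$-module $H^i_{\rm HK}(Z)$ is a subquotient of $D_{\rm pst}(H^i_{\text{ét}}(S_C,\mathbf Q_p))$, for a smooth hypersurface $S\subset\mathbf A^{i+1}$ of degree $d$ over a finite extension of $K_0$.*

*De Rham cohomology over an arbitrary field.* Now let $C$ be any complete algebraically closed extension of $\mathbf Q_p$.

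**Proposition 6.2.** *If $Z$ is a smooth affinoid of degree at most $d$ over $C$, then $\dim H^0(Z)\le d$ and $\dim H^i(Z)\le(d-1)^{i+1}$ for $i\ge1$. The same bounds hold for the ranks of the de Rham–Fargues–Fontaine bundles of* [LBV]*. If $Z$ is as in Theorem 5.7, then $\dim H^i(Z)\le\operatorname{rk}\mathcal H^i_{\mathbf d}$. All these bounds are attained.*

*Proof.* The relations $\le_i$ in Propositions 5.1, 5.2 and 5.4 were proved without $(*)$. They give $\dim H^i(Z)\le\dim H^i_{\rm dR}(S)$ for a transverse complete intersection $S$ of the appropriate multidegree. Zero radii are handled by the limit argument of Theorem 5.7. By Proposition 5.1, equality holds for $Z=S(\rho)$ with $\rho$ large. Finally, the fibre of the $i$-th bundle of [LBV] at the point $\infty$ of $X$ is $H^i(Z)$. ∎
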